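# Collective spontaneous emission in the q-deformed Dicke model with any number of excited atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of photons that $s$ excited atoms out of $N$ emit into a q-deformed cavity mode is determined up to absolute constants for all $N$, $s$ and $q$, both on time average and at its maximum over all times. Exact asymptotics of the average are found at weak deformation. A strong deformation stops the emission only if $s$ is even. For a wide class of nonlinearities, a necessary and sufficient condition for bounded emission is derived.

## I. Introduction

Dicke's work [1] showed that atoms sharing one radiation field do not decay independently. In a lossless single-mode cavity [2], they exchange their energy with the field in a train of pulses. For $N$ fully inverted atoms these pulses were studied by Bonifacio and Preparata [3], and their quantum corrections in Refs. [4,5]. In particular, Keeling [4] found by a WKB approximation that the eigenstates closest to zero energy contain about $2N/\ln N$ photons.

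Replacing the mode by a q-oscillator [6], or by an f-oscillator [7], makes the coupling depend on the intensity. Mancini, Man'ko and Tombesi [8] solved this model for $s\le3$ initially excited atoms. They concluded that a large deformation inhibits the emission, with the inversion of the $s$ atoms approaching $s/2$. A multiphoton version was later solved, again for $s\le3$ [9], and generalized Dicke Hamiltonians have been diagonalized in terms of orthogonal polynomials [10]. We know of no estimate of the emission in the deformed model that is uniform in $s$ and in time.

Similar tridiagonal Hamiltonians occur in higher-order squeezing. There, even and odd truncations converge to different dynamics [11]. Ashhab [12] obtained numerically the growth of the photon number with the truncation, and explained the parity effect by a pairing of levels. A semiclassical limit at fixed times was proved in Ref. [13]. The convergence theorems of Refs. [11,13] do not control the photon number over infinite times.

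Here we treat all $1\le s\le N$ and all $q>0$. Put

$$\gamma=|\ln q|,\qquad \ell=1+1/\gamma,\qquad m=\min(s,\ell),\qquad D=N-s+1,$$

and let $\eta=1$ for odd $s$ and $\eta=e^{-\gamma}$ for even $s$. We prove that the time average $\bar\nu$ and the supremum $\nu_{\max}$ of the mean photon number obey

$$\bar\nu\asymp\frac{\eta\,m}{\ln(2+m/D)},\qquad \nu_{\max}\asymp\eta\,\min\big\{s,\ \ell\,\ln[2+\min(\ell,D)]\big\}.\tag{1}$$

The symbol $\asymp$ means that the ratio of the two sides lies between two positive constants, which in Eq. (1) are absolute. We also find the exact asymptotics of $\bar\nu$ at weak deformation, for instance

$$\bar\nu\sim\frac{\pi}{2|\ln q|}\qquad(\gamma\to0,\quad \gamma s\to\infty,\quad \gamma D\to\infty).\tag{2}$$

These formulas follow from a general law for a class of nonlinearities $f$.

## II. The model

At resonance and in the rotating wave approximation, the interaction is

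$$V=g\big[a f(\hat n)S^++f(\hat n)a^\dagger S^-\big],\qquad \hat n=a^\dagger a,\tag{3}$$

and it commutes with the free Hamiltonian. We call $f$ *admissible* if $f(1)=1$, $f$ is nondecreasing, and the sequence $nf(n)^2$ is log-concave. Examples are the powers $f=n^\alpha$ with $\alpha\ge0$, and the q-oscillator,

$$f(n)^2=\frac{\sinh n\gamma}{n\sinh\gamma}.\tag{4}$$

Let $|n\rangle$, $0\le n\le s$, be the state with $n$ photons and with the atoms in the symmetric Dicke state having $s-n$ excitations. The only nonzero matrix elements of $V$ are [8]

$$\langle n|V|n-1\rangle=\langle n-1|V|n\rangle=gf(n)\sqrt{n(s+1-n)(D+n-1)}.$$

We measure time in units of $1/(g\sqrt{sD})$. The generator is then the tridiagonal matrix $H$ with zero diagonal and couplings

$$b_n=a_nh_n,\qquad a_n=\sqrt{\frac{n(s+1-n)}{s}},\qquad h_n=f(n)\sqrt{\frac{D+n-1}{D}},\qquad 1\le n\le s.\tag{5}$$

The state is $\psi(t)=e^{-iHt}|0\rangle$. We write $p_n(t)=|\psi_n(t)|^2$ and $\nu(t)=\sum_n np_n(t)$, so the inversion of the $s$ atoms is $s/2-\nu(t)$. A bar denotes the average over infinite time.

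For admissible $f$, the couplings have three properties, with $K=2f(2)\ge2$:

- (H1) $b_n^2\ge b_{n-1}b_{n+1}$ for $2\le n\le s-1$;
- (H2) $h_n=b_n/a_n$ is nondecreasing, and $b_1=h_1=1$;
- (H3) $b_2\le K$ if $s\ge2$.

On the classical orbit of zero energy, the photon number changes at the rate $2b_n$. Thus $1/b_n$ measures the time spent near $n$, and we define

$$L_n=\sum_{j=n}^s\frac1{b_j},\qquad L=L_1,\qquad W=\sum_{n=1}^s\frac n{b_n}=\sum_{n=1}^sL_n,\qquad U=\sum_{n=1}^s\min(1,L_n).\tag{6}$$

Note that $L\ge1$. We also put $\epsilon=\ln(2+L)/L$.

**Theorem.** *Let $b_1,\dots,b_s$ be any couplings that satisfy (H1)–(H3) with some $K\ge2$. The following hold with constants that depend only on $K$.*

*(a) $p_n(t)\le C/b_n$ for all $t$ and all $1\le n\le s$.*

*(b) $\bar p_{n-1}+\bar p_n\asymp1/(Lb_n)$ for all $1\le n\le s$, and*

$$\sum_{n=1}^s\Big|\bar p_{n-1}+\bar p_n-\frac2{Lb_n}\Big|\le C\epsilon .$$

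*(c) $\bar\nu\asymp W/L$, and $\bar\nu=(W/L)\,[1+O(\epsilon)]$.*

*(d) $\nu_{\max}\asymp U$.*

The proof occupies Secs. III A–E, and Eqs. (1) and (2) are deduced in Sec. III F. Below, $C$ and $c$ denote positive constants that depend only on $K$, unless stated otherwise.

## III. The time evolution

The eigenvalues $\lambda_k$ of $H$ are simple. Let $u_k$ be real normalized eigenvectors and put $w_k=u_k(0)^2$. Then

$$\bar p_n=\sum_kw_ku_k(n)^2,\qquad \sum_kw_k\lambda_k^2=\|H\psi(t)\|^2=1.\tag{7}$$

### A. Even and odd numbers of excited atoms

We begin with an exact identity. The operator $(-1)^{\hat n}$ anticommutes with $H$, so its mean at time $t$ is $\langle0|e^{2iHt}|0\rangle$. The probability of an odd photon number is therefore

$$P_{\rm odd}(t)=\sum_kw_k\sin^2\lambda_kt.\tag{8}$$

Solving $Hz=0$ shows that zero is an eigenvalue exactly when $s$ is even. Its weight $w_*$ is then given by

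$$\frac1{w_*}=1+\sum_{j=1}^{s/2}\prod_{i=1}^j\Big(\frac{b_{2i-1}}{b_{2i}}\Big)^2.\tag{9}$$

For odd $s$ we put $w_*=0$. We have $\nu\ge P_{\rm odd}$, and the average of $P_{\rm odd}$ is $(1-w_*)/2$. Hence

$$\bar\nu\ge\frac12\quad(s\text{ odd}),\qquad \bar\nu\ge\frac1{2(1+b_2^2)}\quad(s\text{ even}).\tag{10}$$

So no nonlinearity can freeze an odd number of excited atoms.

Consider now a strong deformation, meaning $b_n/b_{n+1}\le\rho\le1/2$ for all $n$. In this subsection the constants are absolute. Since $\|H\psi\|=1$ and $b_{n+1}\ge\rho^{-n}$, we have

$$|\psi_{n+1}|=\frac{|(H\psi)_n-b_n\psi_{n-1}|}{b_{n+1}}\le\rho^n+\rho|\psi_{n-1}|.$$

By induction, $|\psi_n|\le(1+\lfloor n/2\rfloor)\rho^{\lfloor n/2\rfloor}$. Therefore $\nu(t)=P_{\rm odd}(t)+O(\rho^2)$.

For even $s$, Eqs. (8) and (9) give $P_{\rm odd}\le1-w_*\le\rho^2$.

For odd $s$, the positive eigenvalues of $H$ are the singular values of its block from even to odd sites. This block equals $(1+Q)\,\mathrm{diag}(b_1,b_3,\dots,b_s)$, where $Q$ has only the superdiagonal entries $b_{2j}/b_{2j+1}$. As $\|Q\|\le\rho$, the smallest singular value $\Omega$ lies in $[1-\rho,1+\rho]$, and all the others are at least $1/(2\rho^2)$. By Eq. (7), the eigenvalues other than $\pm\Omega$ have total weight at most $4\rho^4$.

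Thus, for all times,

$$\nu(t)=O(\rho^2)\quad(s\text{ even}),\qquad \nu(t)=\sin^2\Omega t+O(\rho^2)\quad(s\text{ odd}).\tag{11}$$

For the q-oscillator, $b_{n+1}^2/b_n^2\ge e^\gamma/2$. So Eq. (11) holds with $\rho^2=2e^{-\gamma}$ whenever $e^\gamma\ge8$. The inversion tends to $s/2$, as stated in Ref. [8], only for even $s$. For odd $s$, one whole photon keeps oscillating between the atoms and the field. This is the level pairing described in Ref. [12], here with an error bound uniform in $s$, $N$ and $t$.

### B. A bound valid at all times

From now on we assume (H1)–(H3). We have $a_n\ge1$, $a_n^2\ge\frac12\min(n,s+1-n)$ and $a_{n+1}/a_n\ge1/\sqrt2$. Hence

$$b_n\ge1,\qquad b_n^2\ge\tfrac12\min(n,s+1-n),\qquad K^{-1}\le b_{n+1}/b_n\le K.\tag{12}$$

We factorize the couplings, as was done for the undeformed model in Refs. [3,4]. The use of log-concavity to control such a factorization goes back to Berezanskii [14]. Let $b_{n_0}$ be a largest coupling, and define $\tau_0,\dots,\tau_s$ by

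$$\tau_{n-1}\tau_n=b_n^{-2},\qquad \tau_{n_0-1}=\tau_{n_0}=1/b_{n_0}.$$

This choice makes the sequence monotone on both sides of $n_0$:

$$\tau_0\ge\dots\ge\tau_{n_0-1}=\tau_{n_0}\le\dots\le\tau_s,\qquad K^{-2}\le\tau_n/\tau_{n-1}\le K^2.\tag{13}$$

Indeed, the ratios $r_n=\tau_n/\tau_{n-1}$ satisfy $r_{n_0}=1$ and $r_nr_{n+1}=\sigma_n$, where $\sigma_n=(b_n/b_{n+1})^2$. By (H1), $\sigma_n$ is nondecreasing. It is at most 1 for $n<n_0$ and at least 1 for $n\ge n_0$. Induction away from $n_0$ gives $1\le r_{n+1}\le\sigma_n$ for $n\ge n_0$, and $\sigma_n\le r_n\le1$ for $n<n_0$. This proves Eq. (13).

In particular, $1/b_n$ lies between $\tau_{n-1}$ and $\tau_n$, and is within a factor $K$ of each. Also $\tau_0\ge1$ and $\tau_n\le K$. Equations (12) and (13) give

$$\tau_n\le\frac C{\sqrt{1+\min(n,s-n)}},\qquad \sum_n|\tau_n-\tau_{n-1}|\le2K,\qquad \sum_n\tau_n=L+O(1)\asymp L.\tag{14}$$

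The first inequality implies

$$L\le C\sqrt s,\qquad \sum_n\tau_n^3\le C,\qquad \sum_n\tau_n^2\le C\ln(2+L).\tag{15}$$

For the last bound, split the sum according to whether $\min(n,s-n)\le L^2$, and use $\tau_n\le C/L$ in the remaining terms.

Write $\psi_n=\sqrt{\tau_n}\,y_n$, with $y_{-1}=y_{s+1}=0$. Then $y_{n+1}+y_{n-1}=\sqrt{\tau_n}\,(H\psi)_n$, so

$$|y_{n+1}|^2-|y_{n-1}|^2\le K\,|(H\psi)_n|\,\big(|\psi_{n+1}|+|\psi_{n-1}|\big).$$

We sum this in steps of two, starting from $y_{-1}=0$ or from $|y_0|\le1$. Since $\|\psi\|=\|H\psi\|=1$, the Cauchy–Schwarz inequality gives $|y_n|^2\le1+2K$. This proves (a).

### C. The stationary states

In the same variables, the eigenvalue equation reads

$$y_{n+1}+y_{n-1}=\lambda\tau_ny_n\quad(0\le n\le s),\qquad y_{-1}=0.\tag{16}$$

A real solution is a normalized eigenvector when $y_{s+1}=0$ and $\sum_n\tau_ny_n^2=1$. The substitution $y_n\to(-1)^ny_n$ lets us take $\lambda\ge0$, and we put $\Lambda=1+\lambda$.

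We use $R_n=y_n^2+y_{n-1}^2$ and the Turán determinant, a standard tool for three-term recurrences [15]:

$$I_n=y_n^2-y_{n-1}y_{n+1}=R_n-\lambda\tau_ny_ny_{n-1}=R_{n+1}-\lambda\tau_ny_ny_{n+1}.$$

Comparing the last two forms gives

$$I_{n+1}-I_n=\lambda(\tau_n-\tau_{n+1})y_ny_{n+1},\qquad \frac{I_{n+1}}{\tau_{n+1}}-\frac{I_n}{\tau_n}=\Big(\frac1{\tau_{n+1}}-\frac1{\tau_n}\Big)R_{n+1}.\tag{17}$$

Let $A=\{n:\Lambda\tau_n\le1\}$. This set is either empty or an interval $[n_1,n_2]$ containing $n_0-1$ and $n_0$. By Eq. (14), its complement has at most $C\Lambda^2$ sites, and $\sum_{n\notin A}\tau_n\le C\Lambda$.

For $n\in A$, the quantity $I_n$ is within a factor 2 of both $R_n$ and $R_{n+1}$. If also $n+1\in A$, Eq. (17) gives

$$|I_{n+1}-I_n|\le\lambda|\tau_n-\tau_{n+1}|\min(I_n,I_{n+1}).$$

The total variation of $\lambda\tau_n$ on $A$ is at most 2. Hence, for any nonzero solution,

$$R_n\asymp R_{n+1}\asymp I_n\asymp I_{n_0}\qquad(n\in A).\tag{18}$$

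*Small energies.* If $\lambda\le2$, only boundedly many sites lie outside $A$, and each step of Eq. (16) changes $R_n$ by a bounded factor. Thus

$$R_n\asymp y_0^2\qquad(|\lambda|\le2,\ \ 0\le n\le s+1).\tag{19}$$

A normalized eigenvector has $1\le\sum_{n=0}^s\tau_nR_n\le1+K^2$. For such a vector we obtain

$$R_n\asymp1/L,\qquad w_k=\tau_0y_0^2\asymp1/L\qquad(|\lambda_k|\le2).\tag{20}$$

*Arbitrary energies.* We now show that every normalized eigenvector satisfies

$$Y^2:=\max_ny_n^2\le C\Lambda^7/L.\tag{21}$$

If $A$ is empty, then $y_n^2\le1/\tau_n<\Lambda$ and $L\le C\Lambda$, which suffices.

Otherwise put $L_A=\sum_{n\in A}\tau_n$. Either $A$ contains all sites, or one of its ends has $\tau_n\ge1/(K^2\Lambda)$. In both cases $L_A\ge c/\Lambda$, and so $L\le C(L_A+\Lambda)\le C\Lambda^2L_A$. The normalization and Eq. (18) give $I_{n_0}L_A\le C$. Therefore both $I_n$ and $y_n^2$ are at most $C\Lambda^2/L$ on $A$.

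Suppose that $n_1\ge1$, and let $1\le n\le n_1$. The second identity in Eq. (17) shows that $I_n/\tau_n$ is nondecreasing on this range. Hence $I_n\le I_{n_1}\tau_n/\tau_{n_1}\le C\Lambda^3/L$. There are two cases.

- If $\lambda\tau_n\le2$, then $I_n\ge(|y_n|-|y_{n-1}|)^2$.
- If $\lambda\tau_n>2$, the same holds at every earlier site. Induction from $y_{-1}=0$ in Eq. (16) then gives $|y_{n-1}|\le|y_n|$.

In both cases $|y_{n-1}|\le|y_n|+C\Lambda^{3/2}L^{-1/2}$. Since $n_1\le C\Lambda^2$, Eq. (21) holds to the left of $A$. The sites to the right of $A$ are treated by the reflection $n\to s-n$, using $y_{s+1}=0$.

*The shape of an eigenvector.* The sequence $\tau$ is monotone between $n$ and $n_0$. So the first identity in Eq. (17) gives

$$R_n=I_{n_0}+O(\Lambda\tau_nY^2)\qquad(0\le n\le s).$$

Multiply this by $\tau_n$ and sum over $n$. The left side becomes $2+O(Y^2)$, by the normalization and the bound on the variation of $\tau$. Using Eqs. (14), (15) and (21), we find $I_{n_0}=(2/L)[1+O(\Lambda^8\epsilon)]$.

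Moreover, $u(n-1)^2+u(n)^2=R_n/b_n+O(|\tau_n-\tau_{n-1}|Y^2)$. Altogether,

$$\Big|u(n-1)^2+u(n)^2-\frac2{Lb_n}\Big|\le\frac{C\Lambda^8}{L}\,e_n,\qquad e_n=\frac1{b_n^2}+\frac\epsilon{b_n}+|\tau_n-\tau_{n-1}|.\tag{22}$$

### D. The time averages

Since $b_n\le K^{n-1}$, we have $\sum_kw_k\lambda_k^8=\|H^4|0\rangle\|^2\le C$. We may therefore average Eqs. (21) and (22) with the weights $w_k$.

Equation (21) gives the upper bound in (b). The lower bound follows from Eq. (20), because by Eq. (7) the eigenvalues in $[-2,2]$ have total weight at least $3/4$. The last assertion of (b) follows from Eq. (22), since $\sum_ne_n\le C\ln(2+L)$.

For (c) we use the identity

$$\sum_{n=1}^sn(\bar p_{n-1}+\bar p_n)=2\bar\nu+1-(s+1)\bar p_s.\tag{23}$$

Together with (b), it gives $\bar\nu\le CW/L$ and $2\bar\nu+1\ge cW/L$. As $\bar\nu\ge c$ by Eq. (10), we obtain $\bar\nu\asymp W/L$.

To control the error, note the two lower bounds

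$$W\ge L^2/2,\qquad W\ge c\,j^{3/2}/h_j\quad(1\le j\le s).\tag{24}$$

The first holds because $L^2\le2\sum_nb_n^{-1}\sum_{j\le n}b_j^{-1}$ and $b_j\ge1$. The second holds because $b_n\le\sqrt n\,h_j$ for $n\le j$. Taking $j=s$ gives $s/b_s\le CW/\sqrt s\le CW/L$. Consequently,

$$1+(s+1)\bar p_s\le CW/L^2,\qquad \sum_nn|\tau_n-\tau_{n-1}|\le\sum_n\tau_n+s\tau_s\le CW/L.$$

It remains to bound $\sum_nn/b_n^2$. Put $J=\lceil s/2\rceil$. For $n\le J$, the couplings are nondecreasing and $b_n\le b_{s+1-n}$, so $\sum_{n\le J}1/b_n\ge L/2$. Chebyshev's sum inequality with weights $1/b_n$ yields

$$\sum_{n\le J}\frac n{b_n^2}\le\frac{2W}L\sum_{n\le J}\frac1{b_n^2}\le C\epsilon W.$$

For the other half we use Eq. (24) with $j=J$, and then $L\le C\sqrt s$:

$$\sum_{n>J}\frac n{b_n^2}\le\frac{Cs\ln(1+s)}{h_J^2}\le CW\,\frac{\ln(1+s)}{\sqrt s}\le C\epsilon W.$$

Thus $\sum_nne_n\le C\epsilon W$. Inserting the average of Eq. (22) into Eq. (23) completes the proof of (c).

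### E. The largest emission

By (a), the probability of finding at least $n$ photons never exceeds $\min(1,CL_n)$. Summing over $n$ gives $\nu_{\max}\le CU$.

For the lower bound, suppose first that $L\le L_0$, where $L_0$ is a constant fixed below. Then $\nu_{\max}\ge\bar\nu\ge cW/L_0\ge cU/L_0$. For larger $L$ we must show that the pulse reaches the end of the ladder without spreading too much.

Let $|\lambda|\le1/K$, and let $y_n(\lambda)$ solve Eq. (16) with $y_0=1$. These numbers are bounded, by Eq. (19). Define $\theta_n\in(0,\pi)$ by $2\cos\theta_n=\lambda\tau_n$, with $\theta_{s+1}=\theta_s$. The amplitude $Z_n=y_n-e^{-i\theta_n}y_{n-1}$ satisfies

$$Z_0=1,\qquad Z_{n+1}=e^{i\theta_n}Z_n+\big(e^{-i\theta_n}-e^{-i\theta_{n+1}}\big)y_n.$$

By Eq. (14), the moduli of the last terms sum to $O(|\lambda|)$. Also $\theta_n=\pi/2-\lambda\tau_n/2+O(|\lambda|^3\tau_n^3)$. With Eq. (15), we conclude that

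$$y_n+iy_{n-1}=i^ne^{-i\lambda X_n}+O(|\lambda|),\qquad X_n=\frac12\sum_{j<n}\tau_j,\qquad 0\le n\le s+1.\tag{25}$$

Put $X=X_{s+1}\asymp L$. Let $M$ be the largest index with $L_M\ge1$. Then $L_M<2$, so $0\le X-X_n\le C$ for $n\ge M$. In addition,

$$\sum_{n\ge M}\frac n{b_n}=ML_M+\sum_{n>M}L_n\ge U.\tag{26}$$

Fix a smooth function $0\le\varphi\le1$, supported in $[-1,1]$ and equal to 1 on $[-\frac12,\frac12]$. For $0<\delta\le1/K$, write $\varphi(\lambda/\delta)=\int\kappa(t)e^{-i\lambda t}dt$. The integral $\int|\kappa|\,dt$ is finite and independent of $\delta$. Consider

$$\xi_n(t)=\frac{\psi_n(t)}{\sqrt{\tau_n}}+i\,\frac{\psi_{n-1}(t)}{\sqrt{\tau_{n-1}}}=\frac1{\sqrt{\tau_0}}\sum_kw_ke^{-i\lambda_kt}\,(y_n+iy_{n-1})(\lambda_k).$$

For $M\le n\le s$, Eq. (25) gives

$$\int\kappa(t)\,\xi_n(t-X)\,dt=\frac{i^n}{\sqrt{\tau_0}}\sum_kw_k\,\varphi(\lambda_k/\delta)\,[1+O(\delta)].\tag{27}$$

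The eigenvalues of $H$ are the zeros of $y_{s+1}(\lambda)$. For $|\lambda|\le\delta$, the real part of Eq. (25) gives

$$y_{s+1}(\lambda)=\cos[(s+1)\pi/2-\lambda X]+O(\delta).$$

Now fix $\delta$, depending only on $K$, so small that both $O(\delta)$ terms have modulus at most $1/2$. Counting sign changes, we find at least $\delta X/\pi-2$ eigenvalues in $[-\delta/2,\delta/2]$. By Eq. (20), each has weight at least $c/L$. So there is a constant $L_0$ such that, for $L>L_0$, the modulus of (27) is at least $c$.

Since $|\xi_n|^2\le Cb_n(p_{n-1}+p_n)$, the Cauchy–Schwarz inequality gives

$$\int|\kappa(t)|\,(p_{n-1}+p_n)(t-X)\,dt\ge c/b_n\qquad(M\le n\le s).$$

We multiply by $n$, sum, and use Eq. (26). As $\nu(-t)=\nu(t)$, the result is $2\nu_{\max}+1\ge cU$. Finally $\nu_{\max}\ge c$ by Eq. (10), and (d) follows. The theorem is proved.

### F. Dependence on the deformation

To evaluate the sums (6), put

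$$\beta_n=\sqrt n\,h_n,\qquad T_n=\sum_{j=n}^s1/\beta_j.$$

We have $b_n\le\beta_n$ for all $n$, and $b_n\ge\beta_n/\sqrt2$ for $n\le J$. Also $\sum_{j>J}1/b_j\le C\sqrt s/h_J\le CT_{\lceil J/2\rceil}$. Hence $T_n\le L_n\le CT_{\lceil n/4\rceil}$, and

$$L\asymp T_1,\qquad W\asymp\sum_{n=1}^s\frac n{\beta_n},\qquad U\asymp\sum_{n=1}^s\min(1,T_n).\tag{28}$$

*The q-oscillator.* If $e^\gamma\ge8$, both right sides of Eq. (1) are comparable to $\eta$. Equation (1) then follows from Eqs. (10) and (11), since $b_2^2\le4\cosh\gamma$.

If $e^\gamma\le8$, then $\eta\asymp1$ and the theorem applies with $K=5$. Put $d(x)=\sqrt{x(1+x/D)}$. Equations (4) and (5) give

$$\beta_n\asymp d(n)\quad(n\le\ell),\qquad c\,d(\ell)\,e^{\gamma n/2}\le\beta_n\le C\,d(\ell)\,e^{\gamma n}\quad(n\ge\ell).\tag{29}$$

The upper bound holds for all $n$, because $\beta_n$ increases. In the sums for $L$ and $W$, the terms with $n>\ell$ add at most a constant multiple of the others. Summing over $n\le m$, we get

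$$L\asymp\frac m{d(m)}\ln(2+m/D),\qquad W\asymp\frac{m^2}{d(m)},\qquad \frac m{d(m)}\asymp\sqrt{\min(m,D)}.\tag{30}$$

With (c), this proves the first formula in Eq. (1).

If $s\le\ell$, then $T_n\ge cs/d(s)\ge c$ for $n\le J$, so $U\asymp s$. If $s>\ell$, put $G=\min(\ell,D)$. Equation (29) gives

$$T_n\le C\sqrt G\,e^{-\gamma n/2}\quad(n\ge\ell),\qquad T_n\ge c\sqrt G\,e^{-\gamma n}\quad(n\le s/2).\tag{31}$$

For the lower bound we keep only the terms $n\le j\le n+\ell/2$. It follows that $U\asymp\min\{s,\ell\ln(2+G)\}$. With (d), this proves the second formula in Eq. (1).

*Exact constants.* By Eq. (30), $L\to\infty$ whenever $m\to\infty$. Thus $\bar\nu\sim W/L$ whenever $q\to1$ and $s\to\infty$, at any relative rate and for any $N\ge s$.

For $q=1$ and $s=N$ we have $b_n=n\sqrt{(N+1-n)/N}$. Then $L=\ln N+O(1)$ and $W\sim2N$, so $\bar\nu\sim2N/\ln N$. This establishes, for the quantum time average, the value that Ref. [4] obtained for eigenstates by WKB.

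When $\gamma\to0$ and $\gamma s\to\infty$, the sums become Riemann sums in $x=\gamma n$. Their tails are uniformly negligible, by Eq. (31) and $L_n\le CT_{\lceil n/4\rceil}$.

At full inversion, $b_n\sim\gamma^{-1}\sqrt{x\sinh x}$ for bounded $x$. Hence $L\sim\ln(1/\gamma)$ and

$$\bar\nu\sim\frac1{\gamma\ln(1/\gamma)}\int_0^\infty\sqrt{\frac x{\sinh x}}\;dx.\tag{32}$$

If instead $\gamma D\to\infty$, then $b_n\sim\sqrt{\sinh x/\gamma}$. In this case $\gamma\bar\nu\to-F'(0)/F(0)$, where, in terms of Euler's beta function,

$$F(p)=\int_0^\infty\frac{e^{-px}\,dx}{\sqrt{\sinh x}}=\frac1{\sqrt2}\,B\Big(\frac p2+\frac14,\frac12\Big).$$

The reflection formula for the digamma function gives $-F'(0)/F(0)=\frac\pi2\cot\frac\pi4=\frac\pi2$. This proves Eq. (2).

*General nonlinearities.* For an admissible $f$,

$$\sup_{N,s}\nu_{\max}<\infty\iff\sup_{N,s}\bar\nu<\infty\iff\sum_{n\ge1}\frac{\sqrt n}{f(n)}<\infty.\tag{33}$$

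If only full inversion is allowed, the condition becomes $\sum_n1/f(n)<\infty$.

To see this, note that $\bar\nu\le\nu_{\max}\le CW$. Conversely, a bound on $\bar\nu\asymp W/L$ bounds $L$, because $W\ge L^2/2$, and hence it bounds $W$. So each of the first two conditions is equivalent to the boundedness of $\sum_{n\le s}n/\beta_n$. Now $\beta_n\ge\sqrt n\,f(n)$, with equality in the limit $N\to\infty$, while $\beta_n=nf(n)$ for $s=N$. Both criteria follow.

For $f=n^\alpha$ with $\alpha>0$ and $s=N$, we have $L\asymp1$. Both $\bar\nu$ and $\nu_{\max}$ are then comparable to $N^{1-\alpha}$, $\ln(1+N)$ or $1$, for $\alpha<1$, $\alpha=1$ or $\alpha>1$ respectively.

The theorem also covers the squeezing Hamiltonian $(a^\dagger)^k+a^k$, truncated to the Fock states with $0,k,\dots,ks$ photons. Its normalized couplings $b_n^2=\binom{kn}{k}$ satisfy (H1)–(H3), and $b_n\asymp n^{k/2}$. The average and the maximum of the photon number are therefore comparable to $\sqrt s$ for $k=3$ and to $\ln(1+s)$ for $k=4$, and they are bounded for $k\ge5$. This proves the growth laws indicated by the numerical work of Refs. [11,12].

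## IV. Conclusions

We have determined the size of the collective emission in the q-deformed Dicke model for every number of atoms, every number of excitations and every deformation. Any $q\ne1$, however close to 1, limits the photon number uniformly in time and in the size of the sample. A large deformation is needed only to reduce the emission to one photon or none, and the parity of $s$ decides between the two.

For other admissible nonlinearities, the growth of $f$ alone does not keep the emission bounded. The exact requirement is the convergence of the series in Eq. (33), or of $\sum_n1/f(n)$ at full inversion.

The analysis assumes one lossless resonant mode and an initial vacuum. The time average has been obtained with its exact leading constant whenever $L\to\infty$, while the maximum has been determined only up to constant factors.
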